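\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\Gamma}
\newcommand{\K}{\mathbb{K}^\mu}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}

\title{Simple groups with a BN-pair: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Ghadernezhad and Tent that the automorphism groups of Tent's very homogeneous generalized polygons are simple. It does not use Lascar's theorem, and it writes every element as a product of four conjugates of $g^{\pm1}$, for any given $g\neq1$.
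\end{abstract}

\section{Introduction}

Groups with a split spherical BN-pair of rank at least $2$ are essentially algebraic \cite{TVM,Te2}. Ghadernezhad and Tent \cite{GT} showed that simplicity is no substitute for splitting. For each $n\geq3$, the automorphism group of the generalized $n$-gon $\G_n$ of \cite{Tent} is simple and has a BN-pair of rank $2$, although $\G_n$ is not Moufang. Their proof, to which the recent survey \cite{Survey} still refers, has three parts. Lascar's theorem \cite{Lascar}, which is proved by means of Polish groups, shows that the stabilizer of a certain finite tree is simple modulo bounded automorphisms. A family of $0$-minimally algebraic cycles, chosen according to the parity of $n$, then excludes bounded automorphisms. Finally, simplicity is passed up a chain of stabilizers.

The proof given here needs neither Lascar's theorem, nor the cycles, nor the chain of stabilizers. It rests on one inequality for the predimension. Applied to a single edge, this inequality excludes bounded automorphisms. When it is an equality, it allows two automorphisms to be glued together. A back-and-forth construction in the full automorphism group then finishes the proof. We quote only the basic properties of $\G_n$ and textbook facts on strongly minimal sets.

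Several ideas are borrowed. Gluing automorphisms of independent sets in order to prescribe a commutator is Lascar's method \cite{Lascar}. Correcting two commutators in turn comes from his second proof \cite{Lascar2}, as presented in \cite{BCHM}, where it gives four conjugates for uncountable structures. That proof uses small sets invariant under the given automorphism. In their place we use sets that are independent from their image over the intersection. Preparations of this kind belong to the approach of \cite{Lascar,TZU}, and we claim no novelty for the idea. We call these sets \emph{tidy} because, like Willis's tidy subgroups \cite{Willis}, they arise by minimizing a displacement. The observation that a bounded automorphism creates too many edges is from \cite{GT}. Our back-and-forth starts from an independent copy, a device used by Evans, Ghadernezhad and Tent \cite{EGT}, who treat the uncollapsed polygons by a general criterion involving $96$ conjugates.

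\section{Generalized polygons and BN-pairs}

Fix $n\geq3$. A \emph{generalized $n$-gon} is a bipartite graph with diameter $n$ and girth $2n$. We assume that it is thick, meaning that the set $D_1(x)$ of neighbours of each vertex $x$ has at least three elements. Because of the girth, two distinct vertices have at most one common neighbour and are joined by at most one simple path of length less than $n$.

By a theorem of Tits, a group of type-preserving automorphisms has a spherical BN-pair of rank $2$ if it is transitive on the ordered $2n$-cycles that start at a vertex of a given type. The polygon is \emph{Moufang} if, for each simple path $(x_0,\dots,x_n)$, the pointwise stabilizer of $D_1(x_1)\cup\dots\cup D_1(x_{n-1})$ is transitive on $D_1(x_n)\setminus\{x_{n-1}\}$. The polygons attached to the standard BN-pairs of algebraic groups are Moufang. See \cite{HVM,TW} for these facts.

\section{The very homogeneous generalized $n$-gons}

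Graphs are bipartite, with a predicate for one of the two types of vertices, which all isomorphisms preserve. Subgraphs are induced. We write $AB$ for $A\cup B$, $e(A)$ for the number of edges in $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. For finite graphs put
\[\delta(A)=(n-1)|A|-(n-2)e(A),\qquad \delta(B/A)=\delta(AB)-\delta(A).\]
A finite subgraph $A$ of a graph is \emph{strong} if $\delta(A)\leq\delta(B)$ for all finite subgraphs $B\supseteq A$. A nonempty set $B$ disjoint from $A$ is \emph{$0$-minimally algebraic} over $A$ if $\delta(B/A)=0$, if $\delta(B'/A)>0$ whenever $\emptyset\neq B'\subsetneq B$, and if each vertex of $A$ has a neighbour in $B$.

Let $\mu$ be an isomorphism-invariant function from such pairs $(A,B)$ to the natural numbers. Its value is required to be $1$ when $AB$ is a path of length $n-1$ whose ends form $A$, and at least $\max\{\delta(A),n\}$ in all other cases. The class $\K$ consists of the finite graphs in which
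\begin{enumerate}
\item no cycle is shorter than $2n$;
\item every subgraph containing a cycle longer than $2n$ has $\delta\geq2n+2$;
\item a set $B$ that is $0$-minimally algebraic over $A$ has at most $\mu(A,B)$ copies over $A$.
\end{enumerate}

We write $\acl$ for model-theoretic algebraic closure. An infinite definable set is \emph{strongly minimal} if its definable subsets are finite or cofinite, also in elementary extensions.

\begin{theorem}[Tent \cite{Tent}]\label{t:tent}
There is a countable saturated generalized $n$-gon $\G=\G_n$, with all finite subgraphs in $\K$, that has the following properties.
\begin{enumerate}
\item Each member of $\K$ is isomorphic to a strong subgraph of $\G$, and each isomorphism between finite strong subgraphs extends to an automorphism.
\item For each vertex $x$, the set $D_1(x)$ is strongly minimal, and $\G=\acl(A\cup D_1(x))$ for some finite set $A$.
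\item $\Aut(\G)$ is transitive on the ordered $2n$-cycles that start at a vertex of a given type.
\end{enumerate}
\end{theorem}

We also use the usual properties of the dimension in such a construction; see \cite{Tent}, \cite{Wagner} and \cite[Section 10.4]{TZ}.

\begin{fact}\label{f:d}
Nonempty members of $\K$ have $\delta>0$, and being strong is transitive. Each finite $A\subseteq\G$ lies in a smallest finite strong set $\cl(A)$. The function $d(A)=\delta(\cl(A))$ is monotone and submodular, and $d(A)\leq\delta(A)$ with equality exactly when $A$ is strong. Moreover,
\[\acl(A)=\{y\in\G: d(Ay)=d(A)\}.\]
In particular $\cl(A)\subseteq\acl(A)$.
\end{fact}

Put $G=\Aut(\G)$. We prove the main theorem of \cite{GT} in the following form.

\begin{theorem}\label{t:main}
Let $1\neq g\in G$. Every element of $G$ is a product of two conjugates of $g$ and two conjugates of $g^{-1}$. In particular, $G$ is simple.
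\end{theorem}

\section{Closed sets}

Automorphisms act on the left. To \emph{fix} a set means to fix it pointwise, and to \emph{stabilize} it means to map it onto itself.

Call a set \emph{closed} if it is the algebraic closure of a finite set, which is then said to \emph{generate} it. For subsets $X,Y$ of closed sets, let $d(X)$ be the largest value of $d$ on a finite subset of $X$, and put $d(X/Y)=d(XY)-d(Y)$. By Fact~\ref{f:d}, we have $d(\acl(X))=d(X)$, the intersection of two closed sets is closed, and closed sets $X\subseteq Y$ of equal dimension are equal.

Let $X$ be closed. Every vertex $y$ satisfies $d(y/X)\leq\delta(y)=n-1$. If $x\in X$, then $D_1(x)\setminus X$ is infinite by saturation, and
\begin{equation}\label{e:one}
d(b/X)=1\quad\text{for all } b\in D_1(x)\setminus X.
\end{equation}
Indeed, adding $b$ to a finite strong set containing $x$ raises $\delta$ by at most $1$.

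\begin{definition}
A closed set $X$ is \emph{full}, with \emph{pivot} $x\in X$, if every closed $Y\supseteq X$ satisfies $Y=\acl(X\cup(Y\cap D_1(x)))$.
\end{definition}

Closed supersets of full sets are full, and so are images of full sets under $G$. The next two lemmas are routine consequences of strong minimality.

\begin{lemma}\label{l:full}
Every vertex $x$ is a pivot of some full set.
\end{lemma}

\begin{proof}
Put $D=D_1(x)$ and take a finite $A\ni x$ with $\G=\acl(AD)$. By saturation, finitely many formulas witness this equality. So there is an $A$-definable relation $R\subseteq\G\times D^m$ that projects onto $\G$ and has finite fibres over $D^m$. Given $y,b_1,\dots,b_{i-1}$, consider the set of those $b_i\in D$ for which $(y,b_1,\dots,b_i)$ extends to a tuple in $R$. By strong minimality and saturation, there is an $N$ such that each set of this form is finite or misses at most $N$ elements of $D$.

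Let $X$ be generated by $A$ and $N+1$ elements of $D$, and let $Y\supseteq X$ be closed. A set as above with parameters in $Y$ lies in $Y$ if it is finite, and meets $X$ otherwise. Hence for $y\in Y$ we can choose $b_1,\dots,b_m\in Y\cap D$ one after the other so that $(y,b_1,\dots,b_m)\in R$. Then $y\in\acl(Ab_1\dots b_m)$.
\end{proof}

\begin{lemma}\label{l:extend}
Let $X$ be full, and let $Y,Y'\supseteq X$ be closed.
\begin{enumerate}
\item If $d(Y)=d(Y')$, then some element of $G$ fixes $X$ and maps $Y$ onto $Y'$.
\item If $\alpha\in G$ and $\alpha X\subseteq Y$, then some element of $G$ agrees with $\alpha$ on $X$ and stabilizes $Y$.
\item Every elementary permutation of $X$ extends to an element of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a pivot, so that $\G=\acl(X\cup D_1(x))$. Bases of the strongly minimal set $D_1(x)$ over $X$ are countably infinite. An elementary permutation of $X$ fixing $x$, together with any bijection between two such bases, is elementary. It therefore extends to the algebraic closure, which is $\G$ (see \cite[Sections 5.6 and 5.7]{TZ}).

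1. Bases of $Y\cap D_1(x)$ and $Y'\cap D_1(x)$ over $X$ generate $Y$ and $Y'$ over $X$, and by \eqref{e:one} they have the same size. Extend both to bases of $D_1(x)$, and take a bijection that matches the two finite bases.

2. By part 1, some $t$ fixes $\alpha X$ and maps $\alpha Y$ onto $Y$. Take $t\alpha$.

3. By saturation, some $u\in G$ agrees with the given permutation $f$ on a finite generating set of $X$ containing $x$. Then $uX=X$, and $u^{-1}f$ extends to an automorphism by the first paragraph.
\end{proof}

Two closed sets $X,Y$ form a \emph{modular pair} if $d(XY)+d(X\cap Y)=d(X)+d(Y)$, or equivalently if $d(Y/X)=d(Y/X\cap Y)$.

\begin{lemma}\label{l:glue}
Let $X$ and $Y$ be closed.
\begin{enumerate}
\item $d(XY)+d(X\cap Y)+(n-2)\,e(X\setminus Y,Y\setminus X)\leq d(X)+d(Y)$.
\item Suppose that $X,Y$ is a modular pair and $X$ is full. If $\alpha,\beta\in G$ stabilize $X$ and $Y$ respectively and agree on $X\cap Y$, then some element of $G$ agrees with $\alpha$ on $X$ and with $\beta$ on $Y$.
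\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be any finite strong set containing generating sets of $X$, $Y$ and $X\cap Y$. Put $A=X\cap E$ and $B=Y\cap E$. As $\cl(A)\subseteq X\cap E$, the set $A$ is strong, and $\delta(A)=d(X)$. Likewise $\delta(B)=d(Y)$ and $\delta(A\cap B)=d(X\cap Y)$. Counting vertices and edges gives
\[d(XY)\leq\delta(AB)=d(X)+d(Y)-d(X\cap Y)-(n-2)\,e(A\setminus B,B\setminus A).\]
Since $E$ may contain any given finite set, part 1 follows.

For a modular pair, this shows that no edge joins $X\setminus Y$ to $Y\setminus X$, and that $\delta(AB)=d(XY)$. The closed set $\alpha(X\cap Y)=\beta(X\cap Y)$ lies in $X\cap Y$ and has the same dimension, so it equals $X\cap Y$. Thus $f=\alpha|_X\cup\beta|_Y$ is an automorphism of the graph $XY$. Both $AB$ and $f(AB)=\alpha A\cup\beta B$ generate $\acl(XY)$ and have $\delta$-value $d(XY)$, so both are strong. By Theorem~\ref{t:tent}.1, $f$ is elementary on $AB$, and hence on $XY$. Extend it to an elementary permutation of $\acl(XY)$ and apply Lemma~\ref{l:extend}.3.
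\end{proof}

\begin{lemma}\label{l:copy}
If $X$ and $Y$ are closed, there is $u\in G$ such that $uX,Y$ is a modular pair with empty intersection.
\end{lemma}

\begin{proof}
The class $\K$ is closed under disjoint unions, because $\delta\geq0$ on $\K$ and because cycles and $0$-minimally algebraic pairs are connected. Let $A$ and $B$ be finite strong generating sets of $X$ and $Y$, and embed their disjoint union strongly in $\G$. Both parts are then strong. By Theorem~\ref{t:tent}.1 we may assume that the copy of $B$ is $B$ itself and that the copy of $A$ is $uA$ for some $u\in G$. Then $d(uX\cup Y)=d(X)+d(Y)$. Lemma~\ref{l:glue}.1 gives $d(uX\cap Y)=0$, so $uX\cap Y=\emptyset$.
\end{proof}

\section{Tidy sets}

From now on fix $1\neq g\in G$. We first show that $g$ is unbounded, in the following sense.

\begin{proposition}\label{p:move}
If $C$ is full with pivot $x$, then there is $b\in D_1(x)\setminus C$ with $gb\notin\acl(Cb)$.
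\end{proposition}

\begin{proof}
Suppose not. Take a vertex $v_0$ moved by $g$, and put $K=\acl(C\cup gC\cup\{v_0\})$. Then $gb\in\acl(Kb)$ for all $b\in D_1(x)$. As $C$ is full, $g$ maps each closed set containing $K$ into itself, and hence onto itself.

If $g$ moves $v$, it fixes at most one neighbour of $v$, since such a vertex is also a neighbour of $gv$. So we can choose a path $(v_0,\dots,v_n)$ of vertices moved by $g$, with $v_{i+1}\notin\acl(Kv_0\dots v_i)$ for all $i<n$. Put
\[X=\acl(Kv_{n-1}),\qquad Y=\acl(Kv_n).\]
The set $X$ contains $v_0,\dots,v_{n-1}$, the only simple path of length $n-1$ from $v_0$ to $v_{n-1}$. Hence $d(XY/K)=n$ by \eqref{e:one}, whereas $d(X/K)$ and $d(Y/K)$ are at most $n-1$. It follows that $v_{n-1}\in X\setminus Y$ and $v_n\in Y\setminus X$. Since $g$ stabilizes $X$ and $Y$, the edge $\{v_{n-1},v_n\}$ and its image under $g$ are two distinct edges between $X\setminus Y$ and $Y\setminus X$. As $K\subseteq X\cap Y$, Lemma~\ref{l:glue}.1 gives
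\[n+2(n-2)\leq2(n-1),\]
which contradicts $n\geq3$.
\end{proof}

\begin{definition}
A full set $Z$ is \emph{tidy} if $Z,gZ$ is a modular pair.
\end{definition}

\begin{lemma}\label{l:tidy}
\begin{enumerate}
\item For every closed $U$ there is a tidy $Z$ with $U\subseteq Z\cap gZ$.
\item If $Z$ is tidy and $m\geq0$, there is a tidy $Z'\supseteq Z$ with $d(Z'/Z)=m$ and $Z'\cap gZ'=Z\cap gZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Among the full sets $V\supseteq U$, choose one with $d(gV/V)$ minimal, and put $Z=\acl(V\cup g^{-1}V)$. Then $V\subseteq Z\cap gZ$ and $gZ=\acl(V\cup gV)$. By submodularity and the choice of $V$,
\[d(gZ/Z)\leq d(gZ/Z\cap gZ)\leq d(gZ/V)=d(gV/V)\leq d(gZ/Z).\]
So $Z$ is tidy.

2. Let $x$ be a pivot of $Z$. By Proposition~\ref{p:move}, we can choose $b_1,\dots,b_m\in D_1(x)$ so that each term of $b_1,gb_1,\dots,b_m,gb_m$ lies outside the algebraic closure of $Z\cup gZ$ and the preceding terms. Put $Z'=\acl(Zb_1\dots b_m)$. By \eqref{e:one}, $d(Z')=d(Z)+m$ and $d(Z'\cup gZ')=d(Z\cup gZ)+2m$. Therefore
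\[d(Z'\cap gZ')\leq d(Z')+d(gZ')-d(Z'\cup gZ')=d(Z\cap gZ).\]
Since $Z\cap gZ\subseteq Z'\cap gZ'$, these two sets are equal and $Z'$ is tidy.
\end{proof}

\section{Proof of the main theorem}

Write $[c,g]=c^{-1}g^{-1}cg$. If $c$ stabilizes $Z$ and $gZ$, then $[c,g]$ stabilizes $Z$, and its restriction to $Z$ depends only on the restriction of $c$ to $Z\cup gZ$.

\begin{definition}
A \emph{stage} is a triple $\sigma=(Z,c,a)$ in which $Z$ is tidy, $c,a\in G$, and $c$ stabilizes $Z$ and $gZ$. Put
\[\dom\sigma=aZ,\qquad h_\sigma=a[c,g]a^{-1}.\]
A stage $(Z',c',a')$ \emph{extends} $\sigma$ if $Z\subseteq Z'$, $c'$ agrees with $c$ on $Z\cup gZ$, and $a'$ agrees with $a$ on $Z$.
\end{definition}

Extension is transitive. If $\sigma'$ extends $\sigma$, then $h_{\sigma'}$ agrees with $h_\sigma$ on $\dom\sigma$.

\begin{proposition}\label{p:step}
Let $\sigma=(Z,c,a)$ be a stage, let $f\in G$ agree with $h_\sigma$ on $\dom\sigma$, and let $Y$ be closed. Then $\sigma$ has an extension $\sigma'=(Z',c',a')$ such that $Y\subseteq Z'\cap a'Z'$ and $h_{\sigma'}$ agrees with $f$ on $Y$.
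\end{proposition}

\begin{proof}
We may assume that $aZ\subseteq Y$. By Lemma~\ref{l:extend}.2, we can change $f$ outside $Y$ so that it stabilizes $\acl(Y\cup fY)$. Enlarging $Y$ to this set, we may also assume that $fY=Y$.

We first make the commutator agree with $f$. By Lemma~\ref{l:tidy}.2, there is a tidy $Z_1\supseteq Z$ with $d(Z_1)=d(Y)$ and $Z_1\cap gZ_1=Z\cap gZ$. By Lemma~\ref{l:extend}.1, some $a'$ agrees with $a$ on $Z$ and maps $Z_1$ onto $Y$. Then $\varphi=a'^{-1}fa'$ stabilizes $Z_1$ and agrees with $[c,g]$ on $Z$. By Lemma~\ref{l:extend}.2, some $\beta$ agrees with $c$ on $gZ$ and stabilizes $gZ_1$. Put
\[\alpha=g^{-1}\beta g\varphi^{-1}.\]
This element stabilizes $Z_1$, and on $Z$ it agrees with $g^{-1}cg[c,g]^{-1}=c$. So $\alpha$ and $\beta$ agree on $Z_1\cap gZ_1=Z\cap gZ$. By Lemma~\ref{l:glue}.2, some $c_1$ agrees with $\alpha$ on $Z_1$ and with $\beta$ on $gZ_1$. On $Z_1$, the commutator $[c_1,g]$ agrees with $\alpha^{-1}g^{-1}\beta g=\varphi$. Thus $\sigma_1=(Z_1,c_1,a')$ extends $\sigma$, its domain is $Y$, and $h_{\sigma_1}$ agrees with $f$ on $Y$.

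It remains to enlarge $Z_1$ so that it contains $Y$. The set $U=\acl(Z_1\cup gZ_1)$ is stabilized by $c_1$. By Lemma~\ref{l:tidy}.1, there is a tidy $Z'$ such that $V=Z'\cap gZ'$ contains $UY$. By Lemma~\ref{l:extend}.2, some $c_2$ agrees with $c_1$ on $U$ and stabilizes $V$. The same lemma gives two elements that agree with $c_2$ on $V$ and stabilize $Z'$ and $gZ'$ respectively. Let $c'$ be obtained by gluing them with Lemma~\ref{l:glue}.2. Then $(Z',c',a')$ extends $\sigma_1$ and is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\nu\in G$, and enumerate the vertices of $\G$ as $w_0,w_1,\dots$. We construct two sequences of stages $(\sigma_i)$ and $(\tau_i)$, each term extending the previous one, such that
\begin{equation}\label{e:ind}
\dom\sigma_i\subseteq\dom\tau_i\quad\text{and}\quad h_{\tau_i}=\nu h_{\sigma_i}\text{ on }\dom\sigma_i.
\end{equation}

Take any tidy set $Z$ and put $\sigma_0=(Z,1,1)$, so that $h_{\sigma_0}=1$. By Lemma~\ref{l:extend}.2, some $\nu'$ agrees with $\nu$ on $Z$ and stabilizes $W=\acl(Z\cup\nu Z)$. By Lemma~\ref{l:copy}, there is $u$ such that $uZ,W$ is a modular pair with empty intersection. Gluing the identity on $uZ$ to $\nu'$ on $W$, we obtain $f\in G$ that fixes $uZ$ and agrees with $\nu$ on $Z$. Proposition~\ref{p:step}, applied to the stage $(Z,1,u)$ with this $f$ and with $Y=Z$, gives a stage $\tau_0$ satisfying \eqref{e:ind}.

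Given $\sigma_i$ and $\tau_i$, apply Proposition~\ref{p:step} to $\sigma_i$ with
\[f=\nu^{-1}h_{\tau_i},\qquad Y=\acl(\dom\tau_i\cup\{w_i\}),\]
and call the result $\sigma_{i+1}$. Then $\nu h_{\sigma_{i+1}}$ agrees with $h_{\tau_i}$ on $\dom\tau_i$. So we can apply the proposition to $\tau_i$ with
\[f=\nu h_{\sigma_{i+1}},\qquad Y=\dom\sigma_{i+1}.\]
The resulting stage $\tau_{i+1}$ satisfies \eqref{e:ind}. Note that $w_i\in Y$ in both applications.

Write $\sigma_i=(Z_i,c_i,a_i)$. The increasing unions $\bigcup Z_i$ and $\bigcup a_iZ_i$ both equal $\G$. Hence $c=\bigcup c_i|_{Z_i}$ and $a=\bigcup a_i|_{Z_i}$ are automorphisms of $\G$. Moreover $c$ agrees with $c_i$ on $gZ_i$, because every $c_j$ with $j\geq i$ does. So $h=a[c,g]a^{-1}$ agrees with $h_{\sigma_i}$ on $\dom\sigma_i$ for all $i$. In the same way, the stages $\tau_i$ yield a conjugate $k$ of a commutator $[\tilde c,g]$ that agrees with $h_{\tau_i}$ on $\dom\tau_i$ for all $i$. By \eqref{e:ind}, $k=\nu h$. Thus $\nu=kh^{-1}$, and each of $k$ and $h^{-1}$ is the product of a conjugate of $g^{-1}$ and a conjugate of $g$.
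\end{proof}

Proposition~\ref{p:move} also shows that the BN-pair does not come from an algebraic group, with no appeal to the classification of Moufang polygons.

\begin{corollary}
For every $n\geq3$, the group $\Aut(\G_n)$ is simple and has a spherical BN-pair of rank $2$ whose polygon $\G_n$ is not Moufang.
\end{corollary}

\begin{proof}
The group is simple by Theorem~\ref{t:main}, and the BN-pair comes from Theorem~\ref{t:tent}.3. By Lemma~\ref{l:full} and Proposition~\ref{p:move}, only the identity fixes all neighbours of a vertex. So the groups in the Moufang condition are trivial, and the condition fails.
\end{proof}

\end{document}
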